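# Limiting fluctuation dissipation ratio of one-particle observables in an aging Lennard-Jones glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the long time limit of the fluctuation dissipation ratio $x(C)$ associated with the incoherent scattering function of a Lennard-Jones mixture with Brownian dynamics. Simulations find a two-step function, as in spin models with one step replica symmetry breaking. We prove that in three dimensions, at any density and any positive temperature, the only possible limit is $x(C)=1$. The proof bounds the violation of the fluctuation dissipation theorem by the entropy production rate, uniformly in the system size and in the time difference. It holds for probing fields of any strength, whether or not the model has a thermodynamic glass transition.

---

The equilibrium state of a glass is out of reach of experiments and simulations, and much effort has gone into inferring it from the aging that follows a quench. The main tool is the fluctuation dissipation ratio $X$. For a correlation function $C$ and the conjugate response $R$ at temperature $T=1/\beta$, it is defined by

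$$T R(t,s)=X(t,s)\,\partial_s C(t,s),\tag{1}$$

so that the fluctuation dissipation theorem (FDT) reads $X=1$. In mean field models $X$ becomes at long times a function $x(C)$ of the correlation alone [1]. The responses to a field applied after, or before, a waiting time $t_w$ are then

$$T\int_{t_w}^{t}R(t,s)\,ds=\int_C^1x(c)\,dc,\qquad T\int_{0}^{t_w}R(t,s)\,ds=\int_0^Cx(c)\,dc,\tag{2}$$

with $C=C(t,t_w)$, provided the initial state is forgotten. It has been argued that $x$ also gives the equilibrium distribution of overlaps [2].

Following work of Parisi on soft spheres [3], Barrat and Kob [4] measured $x(C)$ for the incoherent scattering function of a Lennard-Jones mixture. They found $x=1$ for $C>q_b$ and $x=m<1$ for $C<q_b$, with $m\simeq0.62$ and $q_b\simeq0.6$ at $T=0.4$. This is the form expected for one step replica symmetry breaking. Later simulations confirmed it [5,6], including Berthier's measurement without an applied field [7]. Simulations cannot decide what happens as $t_w\to\infty$, however. Depending on the scenario, the effective temperature $T/m$ is predicted to approach $T$, to stay above $T$, or to diverge [8].

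The closest analytical result is the inequality of Cugliandolo, Dean and Kurchan [9]. It shows that the FDT holds for time differences small compared with $\sigma^{-1/2}$, where $\sigma$ is the entropy production rate, and it leaves the aging regime open. In this Letter we obtain a bound in which the time difference does not appear, and deduce the limit of $x(C)$. The mechanism is the exchange of identical particles. Local rearrangements also underlie Osada's proof that hard core Brownian particles diffuse in equilibrium [10]. The use of entropy production to establish local equilibrium goes back to Refs. [11,12].

We consider $N$ particles of two species in a periodic cube of side $L$, at fixed density. The pair potentials are continuous and piecewise smooth, vanish beyond a distance $r_c$, and satisfy $c_1r^{-12}-c_2\le\phi(r)\le c_2r^{-12}$ below it, with $c_1>0$. This includes the truncated and shifted mixture of Ref. [4]. We write $\Gamma=(\mathbf r_1,\dots,\mathbf r_N)$ for a configuration, $U$ for its energy and $\pi$ for the Gibbs measure at temperature $T>0$. The system is in equilibrium at a temperature $T_0$ until $t=0$, and then obeys

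$$d\mathbf r_j=-\nabla_jU\,dt+\sqrt{2T}\,d\mathbf W_j,$$

with independent Brownian motions $\mathbf W_j$. Ref. [4] used thermostatted molecular dynamics instead. Simulations indicate that the slow relaxation is insensitive to this choice [13], but our proof is for the Brownian case only.

The correlation function is the incoherent scattering function, averaged over the wave vectors of the box with probabilities $\nu_{\mathbf k}$:

$$C(t,t_w)=\frac1N\sum_j\big\langle g(\mathbf r_j(t)-\mathbf r_j(t_w))\big\rangle,\qquad g(\mathbf r)=\sum_{\mathbf k}\nu_{\mathbf k}\cos(\mathbf k\cdot\mathbf r).\tag{3}$$

We require that $g$ be smooth and tend to zero at large distance, both uniformly in $L$. An example is $\sin(k_0r)/(k_0r)$ multiplied by a smooth positive definite cutoff at distance $L/2$. As $L\to\infty$ this gives the usual average over directions at fixed $|\mathbf k|=k_0$.

To generate the response we use the random charges of Ref. [4], with independent standard Gaussian charges for each particle and each wave vector. Particle $j$ feels the potential

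$$V_j(\mathbf r)=h\sum_{\mathbf k}\sqrt{\nu_{\mathbf k}}\,\big[\xi_{j\mathbf k}\cos(\mathbf k\cdot\mathbf r)+\xi'_{j\mathbf k}\sin(\mathbf k\cdot\mathbf r)\big],$$

a Gaussian field of covariance $h^2g$. The fields are switched on at any time $t_0\ge0$ and switched off at $t_w$. For $t\ge t_w$ one measures, in the same runs, $C(t,t_w)$ and

$$M(t,t_w)=-\frac1{Nh^2}\sum_j\big\langle V_j(\mathbf r_j(t))\big\rangle .\tag{4}$$

The amplitude $h>0$ need not be small. Gaussian integration by parts shows that $M$ is exactly $\int_{t_0}^{t_w}R(t,s)\,ds$, where $R$ is the linear response conjugate to $C$ in the system carrying the fields.

While the fields are on, the dynamics of $(\Gamma,V)$ leaves invariant the probability measure

$$\pi_h=\pi(d\Gamma)\prod_j w_{jj}\,\gamma(dV_j),\qquad w_{ij}=e^{-\beta V_i(\mathbf r_j)-\beta^2h^2/2},$$

where $\gamma$ is the law of one field. Let $f^2$ be the density of the actual distribution with respect to $\pi_h$. The relative entropy $\mathcal H=\int f^2\ln f^2\,d\pi_h$ decreases at a rate, per particle,

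$$\sigma=\frac{4T}N\sum_j\int|\nabla_jf|^2\,d\pi_h .$$

Throughout, $K$ denotes a constant that depends only on the potentials, the density, $T$, $T_0$, $h$ and $g$. We shall see that $\mathcal H\le KN$, so that the H-theorem gives

$$\int_{t_0}^\infty\sigma(t_w)\,dt_w\le K.\tag{5}$$

Our main result is the following. *For every $\epsilon>0$ there is a constant $K_\epsilon$, independent of $N$, $t_0$ and $t_w$, such that for all $N\ge K_\epsilon$*

$$\sup_{t\ge t_w}\big|TM(t,t_w)-C(t,t_w)\big|\le\epsilon+K_\epsilon\sqrt{\sigma(t_w)} .\tag{6}$$

By Eq. (5), the entire plot of $TM$ against $C$ therefore lies within $2\epsilon$ of the FDT line, except for a set of waiting times of total length at most $KK_\epsilon^2/\epsilon^2$. By Fatou's lemma this remains true in any limit $N\to\infty$. If the plot then approaches a curve as $t_w\to\infty$, that curve lies on the line $TM=C$. With $t_0=0$, Eq. (2) gives

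$$x(C)=1 .\tag{7}$$

Equation (6) also applies to the protocol of Ref. [4], in which the field is switched on at a late time $t_0$ and left on. Setting $t=t_w$, we find that $TM$ is within $2\epsilon$ of $1$ outside a set of times whose length is bounded independently of $t_0$ and $N$. With the two-step form, $TM$ would never exceed $1-(1-m)q_b\simeq0.77$.

We begin the derivation with some bounds that hold at all times. Divide the box into cells of a small side $b$, with occupation numbers $N_c$. Up to a numerical factor, the number of pairs closer than a distance $\lambda\ge b$ is at most $(\lambda/b)^3\sum_cN_c^2$. The pairs that share a cell contribute at least $(\sqrt3\,b)^{-12}(\sum_cN_c^2-N)/2$ to the sum of $r_{il}^{-12}$. For $b$ small enough the repulsion dominates, which gives the superstability bound [14]

$$U\ge\frac{c_1}2\sum_{i<l,\ r_{il}<r_c}r_{il}^{-12}+\sum_cN_c^2-KN .$$

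Normalize the volume of configuration space to one. The partition function $\mathcal Z$ is then at most $e^{KN}$. It is at least $e^{-KN}$, as one sees by confining the particles near distinct sites of a cubic lattice in all $N!$ orders.

The relative entropy of a density $P$ with respect to $\pi$ is $\beta\langle U\rangle+\ln\mathcal Z+\int P\ln P$, and the last term is nonnegative. Used at $T_0$, this identity gives $|\langle U\rangle|\le KN$ in the initial state. The initial relative entropy with respect to $\pi$, which is $(\beta-\beta_0)\langle U\rangle+\ln(\mathcal Z/\mathcal Z_0)$, is thus at most $KN$. Switching on the fields adds $N\beta^2h^2/2$. Neither the dynamics nor averaging over the fields can increase the relative entropy. Hence $\mathcal H\le KN$, and at all times, also after $t_w$,

$$\Big\langle\sum_{i<l,\ r_{il}<r_c}r_{il}^{-12}+\sum_cN_c^2\Big\rangle\le KN .\tag{8}$$

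From now on $\Gamma=(\mathbf r_j)$ is the configuration at $t_w$ and $\Gamma'=(\mathbf r'_j)$ the one at $t$. We use only two properties of $\Gamma'$: it obeys Eq. (8), and given $\Gamma$ it is independent of the fields. This is why Eq. (6) is uniform in $t$.

Let $E_0$ be the average over the fields in $\pi_h$, at fixed $\Gamma$ and $\Gamma'$. Under $E_0$ the $V_j$ are independent Gaussian fields, with covariance $h^2g$ and mean $-\beta h^2g(\cdot-\mathbf r_j)$. The variational formula for relative entropy gives, for any $\Phi(\Gamma,\Gamma',V)$,

$$\langle\Phi\rangle\le\mathcal H+\big\langle\ln E_0\,e^{\Phi}\big\rangle .\tag{9}$$

A small multiple of the square of a Gaussian variable has a finite exponential moment, and so does the supremum of a smooth Gaussian field on a ball. Equation (9) thus yields, for any length $\ell$,

$$\frac1N\sum_j\big\langle V_j(\mathbf r_j)^2+V_j(\mathbf r_j')^2\big\rangle\le K,\qquad\frac1N\sum_j\Big\langle\sup_{|\mathbf r-\mathbf r_j|\le5\ell}|V_j(\mathbf r)|\Big\rangle\le K_\ell .\tag{10}$$

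The first step is an inequality for the exchange of two particles. Fix $\ell\ge r_c+2$, a small length $a\le\min(1,r_c)/100$ and a field threshold $A'$. Constants that also depend on these parameters are written $K'$. Take $L\ge20\ell$ and divide the box into cubes $Q$ of side between $\ell$ and $2\ell$. Let $Q^+$ be the set of points within $r_c+2$ of $Q$.

Call $Q$ *good* if no particle in $Q^+$ has a neighbor closer than $50a$. By Eq. (8), the mean number of bad cubes is at most $Ka^{12}N$, and the mean sum of squared cube populations is at most $K\ell^3N$. By the Schwarz inequality, the mean fraction of particles in bad cubes is at most $K(\ell^3a^{12})^{1/2}$.

For two particles of the same species we define two events. In $\mathcal E_{ij}$, they lie in the same good cube $Q$, and $|V_i|,|V_j|\le A'$ on $Q^+$. In $\mathcal N_{ij}$, they lie in some region $Q^+$ whose other particles are mutually at least $50a$ apart. For a given configuration and a given $i$, the event $\mathcal N_{ij}$ holds for at most $K'$ values of $j$. Let $\Gamma^{ij}$ be $\Gamma$ with $\mathbf r_i$ and $\mathbf r_j$ interchanged. We claim that for any scalar or vector function $F$,

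$$\int_{\mathcal E_{ij}}\big|F(\Gamma^{ij},V)-F(\Gamma,V)\big|^2d\pi_h\le K'\int_{\mathcal N_{ij}}\big(|\nabla_iF|^2+|\nabla_jF|^2\big)\,d\pi_h .\tag{11}$$

To see this, fix $Q$, the fields and the other $N-2$ particles. Choose a point $\mathbf y$ at distance $25a$ from $\mathbf r_j$. The balls of radius $10a$ around $\mathbf y$ and around the particles in $Q^+$ are disjoint. Move particle $j$ to $\mathbf y$, then particle $i$ to $\mathbf r_j$, then particle $j$ to $\mathbf r_i$. Each move follows a straight segment, except that it goes around the surface of any ball that it would cross on the way. The moving particle stays at least $10a$ from all others, and within $45a$ of $Q$.

Now tile the six dimensional space of the pair with cells of side $a$. Call a cell free if, throughout it, both particles are within distance $1$ of $Q$, and at least $a$ from each other and from the rest. Every cell that touches the path is free. Hence $(\mathbf r_i,\mathbf r_j)$ and $(\mathbf r_j,\mathbf r_i)$ lie in the same connected component $\Omega$ of the interior of the union of free cells.

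Only finitely many shapes of $\Omega$ are possible, so the Poincaré inequality $\int_\Omega|F-\bar F|^2\le K'\int_\Omega|\nabla F|^2$ holds with one constant, where $\bar F$ is the mean over $\Omega$. Compare both values of $F$ in Eq. (11) with $\bar F$, and note that the interchange preserves volume. This gives Eq. (11) for the flat measure. On the free cells the weight of $\pi_h$ varies by at most a factor $K'$, because the interaction energy of the pair and its two fields are bounded there. Summing over $\Omega$ and $Q$ and integrating over the remaining variables proves the claim.

The distribution is symmetric under relabeling of identical particles together with their fields. Interchanging the positions in $f$ is therefore the same as interchanging $V_i$ and $V_j$. Call the result $f^{ij}$. Summing Eq. (11) over pairs gives

$$\frac1N\sum_{i\ne j}\int_{\mathcal E_{ij}}(f-f^{ij})^2\,d\pi_h\le K'\sigma .\tag{12}$$

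The second step is to arrange the particles in groups, using $\Gamma$ and $\Gamma'$ but not the fields. Say that $i$ and $j$ conflict if one of $\mathbf r_i,\mathbf r_i'$ is closer than $\lambda$ to one of $\mathbf r_j,\mathbf r'_j$, where $\lambda\ge1$. By Eq. (8) at both times, the mean number of conflicts per particle is at most $K\lambda^3$.

Discard the particles with more than $d$ conflicts and those in bad cubes. Among the remaining particles of one species in one cube, repeatedly extract groups $G$ of $n$ particles without mutual conflicts. This is possible as long as $n(d+1)$ particles remain. The mean fraction $\delta$ of ungrouped particles thus satisfies

$$\delta\le K\Big[\frac{\lambda^3}d+\frac{nd}{\ell^3}+(\ell^3a^{12})^{1/2}\Big].\tag{13}$$

For any array $\Phi_{ij}$ we write

$$[\Phi]=\frac1{N(n-1)}\Big\langle\sum_G\ \sum_{i\ne j\in G}\Phi_{ij}\Big\rangle .$$

The third step expresses the FDT violation through a quantity that is odd under exchange. Put $g_i=g(\mathbf r_i'-\mathbf r_i)$ and $\Delta_i=V_i(\mathbf r_i')+\beta h^2g_i$, so that

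$$TM-C=-\frac T{h^2}\,\frac1N\sum_i\langle\Delta_i\rangle .$$

By Eq. (10) this is bounded by $K$, so we may assume $\sigma\le1$.

Let $\chi$ be a continuous function with values in $[0,1]$, equal to $1$ on $[-A,A]$ and to $0$ outside $[-2A,2A]$. Introduce the two-component variables $v_{ij}=(V_i(\mathbf r_j),V_i(\mathbf r'_j))$, and put $\chi_{ij}=\chi(V_i(\mathbf r_j))\,\chi(V_i(\mathbf r_j'))$. Define

$$\Psi_{ij}=\big(V_i(\mathbf r_i')-V_j(\mathbf r_i')\big)\,w_{ij}w_{ji}\,\chi_{ii}\chi_{jj}\chi_{ij}\chi_{ji}.\tag{14}$$

This is a continuous function of $v_{ii},v_{jj},v_{ij},v_{ji}$, bounded by $B=4Ae^{4\beta A}$.

Let $\bar\Psi_{ij}$ be the average of $\Psi_{ij}$ when $v_{ij}$ and $v_{ji}$ are replaced by independent centered Gaussian pairs of variance $h^2$, with correlation coefficients $g_j$ and $g_i$ respectively. With $\Delta_{ij}=\Delta_i$, Eq. (10) and the Schwarz inequality give

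$$\Big|\frac1N\sum_i\langle\Delta_i\rangle\Big|\le K\sqrt\delta+\big|[\Delta-\bar\Psi]\big|+\big|[\Psi-\bar\Psi]\big|+\big|[\Psi]\big| .\tag{15}$$

We bound the last three terms in turn.

For a centered Gaussian pair $(z,z')$ of variance $h^2$ and correlation coefficient $c$, the weight $w=e^{-\beta z-\beta^2h^2/2}$ has mean $1$, and $z'w$ has mean $-\beta h^2c$. Inserting $\chi(z)\chi(z')$ changes these means by at most $K/A$, uniformly in $c$. Consequently

$$|\bar\Psi_{ij}-\Delta_i|\le K\big(1+|V_i(\mathbf r'_i)|\big)\big(A^{-1}+1-\chi_{ii}\chi_{jj}\big).$$

Equation (10) and Chebyshev's inequality give $[(1-\chi_{ii}\chi_{jj})^2]\le K/A^2$. By the Schwarz inequality,

$$\big|[\Delta-\bar\Psi]\big|\le K/A .\tag{16}$$

The next term is small because a group contains $n(n-1)$ off-diagonal variables $v_{ij}$, while the entropy available to bias them is only of order $n$ on average. Let

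$$S_G=\frac1{n-1}\sum_{i\ne j\in G}(\Psi_{ij}-\bar\Psi_{ij}).$$

Suppose first that $g$ vanishes beyond the distance $\lambda$. Under $E_0$ the $n^2$ variables $v_{ij}$ of the group are then independent, and the off-diagonal ones have the law used to define $\bar\Psi$. Given the diagonal ones, $S_G$ is a sum of $n(n-1)/2$ independent centered terms, one for each unordered pair. Each term lies in an interval of length $4B/(n-1)$. Hoeffding's lemma [15] gives $E_0\,e^{\pm\sqrt nS_G}\le e^{2nB^2}$.

For general $g$, the means and covariances of the $v_{ij}$ differ from these ideal values by at most $K\sup_{|\mathbf r|\ge\lambda}|g|$. The quantity $E_0\,e^{\pm\sqrt nS_G}$ is a continuous function of these means and covariances and of the $g_i$, all of which range over a compact set. It is therefore at most $2e^{2nB^2}$ once $\lambda$ exceeds a value that depends on $n$ and $A$ but not on $N$.

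Different groups involve different fields and are independent under $E_0$. There are at most $N/n$ of them. Equation (9) with $\Phi=\pm\sqrt n\sum_GS_G$ now gives

$$\big|[\Psi-\bar\Psi]\big|\le\frac{K+2B^2}{\sqrt n}.\tag{17}$$

In the last term of Eq. (15), the pairs for which $\mathcal E_{ij}$ fails contribute at most $2BK_\ell/A'$, by Eq. (10). For the other pairs we interchange $V_i$ and $V_j$. This leaves unchanged the groups, the event $\mathcal E_{ij}$, and the law of $\Gamma'$ given $\Gamma$. It reverses the sign of the measure $\Psi_{ij}\,\pi_h$, because the product $w_{ii}w_{jj}w_{ij}w_{ji}$ is symmetric.

In the average of $\Psi_{ij}$ we may therefore replace the density $f^2$ by $\frac12(f^2-(f^{ij})^2)$. The modulus of this difference is at most $f|f-f^{ij}|+\frac12(f-f^{ij})^2$. The Schwarz inequality and Eq. (12) give, for $\sigma\le1$,

$$\big|[\Psi]\big|\le\frac{2BK_\ell}{A'}+BK'\sqrt\sigma .\tag{18}$$

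We now choose the parameters in the order $A,\ n,\ \lambda,\ d,\ \ell,\ a,\ A'$. The first three make (16) and (17) as small as we wish. The next three do the same for $\delta$ in Eq. (13), and the last one for the first term of (18). None of these choices depends on $N$, $t_0$, $t_w$ or $t$. This proves Eq. (6).

So far the long time limit has been taken at fixed field, as in Ref. [2]. The opposite order, with $h\to0$ first, leads to the same $x(C)$. Set $h=0$, $\tau=t-t_w$, and $M_0=\int_{t_w}^tR(t,s)\,ds$. For Brownian dynamics the inequality of Ref. [9] reads

$$|1-C-TM_0|\le\kappa\int_{t_w}^t\sqrt{T\sigma(s)}\,ds,\qquad\kappa^2=\sum_{\mathbf k}\nu_{\mathbf k}k^2 .\tag{19}$$

It remains to show that $C$ decays in a time $\tau$ that is bounded independently of $t_w$ and $N$. We do this by averaging over labels within a cube, a device used for lattice gases in Ref. [16].

Let $e(\mathbf r)$ be the unit vector with components $\sqrt{\nu_{\mathbf k}}\cos(\mathbf k\cdot\mathbf r)$ and $\sqrt{\nu_{\mathbf k}}\sin(\mathbf k\cdot\mathbf r)$, so that $e(\mathbf r)\cdot e(\mathbf r')=g(\mathbf r-\mathbf r')$. For $t_w\le s\le t$, let $u_j$ be the mean of $e(\mathbf r_j(t))$ given the configuration at time $s$. The Markov property implies $C^2\le N^{-1}\sum_j\langle|u_j|^2\rangle$ for every such $s$.

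Each $u_j$ is a martingale in $s$, with $|u_j|\le1$. Hence

$$\frac{2T}N\int_{t_w}^t\sum_{j,l}\langle|\nabla_lu_j|^2\rangle\,ds\le1 .$$

Together with Eq. (5), this provides a time $s$ at which both $N^{-1}\sum_{j,l}\langle|\nabla_lu_j|^2\rangle$ and $\sigma$ are at most $K/\tau$. At that time we apply Eq. (11) to $F=fu_i$, which the interchange turns into $fu_j$. The result is

$$\sum_{i\ne j}\big\langle 1_{\mathcal E_{ij}}|u_i-u_j|^2\big\rangle\le K'N/\tau .$$

Let $J$ be the set of particles of one species in a good cube. Then

$$\sum_{j\in J}|u_j|^2\le\sum_{i,j\in J}|u_i-u_j|^2+\frac1{|J|}\Big|\sum_{j\in J}u_j\Big|^2 .$$

By Jensen's inequality, $|\sum_{j\in J}u_j|^2$ is at most the conditional mean of $\sum_{i,j\in J}g(\mathbf r_i(t)-\mathbf r_j(t))$. We use this when $|J|\ge n$, counting the pairs closer than $\lambda$ by Eq. (8). For all other particles we use $|u_j|\le1$. This gives

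$$C^2\le\frac{K'}\tau+\sup_{|\mathbf r|\ge\lambda}|g|+K\Big[\frac{\lambda^3}n+\frac n{\ell^3}+(\ell^3a^{12})^{1/2}\Big].\tag{20}$$

Choosing $\lambda,n,\ell,a$ in this order, we obtain a time $\tau_\epsilon$ beyond which $|C|<\epsilon$, for all $t_w$ and all large $N$. On the part of the plot where $|C|\ge\epsilon$, Eq. (19) then gives

$$|1-C-TM_0|^2\le\kappa^2T\tau_\epsilon\int_{t_w}^{t_w+\tau_\epsilon}\sigma(s)\,ds .$$

The integral of the right-hand side over $t_w$ is at most $K\tau_\epsilon^2$. The violation thus exceeds $\epsilon$ only for a set of waiting times whose length is bounded uniformly in $N$, and Eq. (7) follows for all $C>0$. Unlike Eq. (6), this second argument does not control the response after $C$ has decayed to zero.

These results do not conflict with the data of Refs. [4–7]. The constant $K'$ contains the Boltzmann factor of a forced exchange, and the resulting bounds on the times far exceed the duration of any simulation. The two-step form, and the effective temperature derived from it, can therefore describe a very long transient. They cannot describe the limit $t_w\to\infty$. Barrat and Kob expected the plot to drift towards the FDT line above the mode coupling temperature. We find that it must do so below that temperature as well, even in an infinite system.

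Equation (7) can also be compared with the statics. The overlap corresponding to Eq. (3) is $q=N^{-1}\sum_jg(\mathbf r_j-\tilde{\mathbf r}_j)$, where $\mathbf r_j$ and $\tilde{\mathbf r}_j$ belong to independent equilibrium replicas. By translation invariance $\langle|q|\rangle\le L^{-3}\int|g|$, which vanishes as $L\to\infty$. The static function $x(q)$ is thus equal to $1$ for $q>0$. The relation of Ref. [2] holds for this observable, but it holds in every phase, and so cannot reveal replica symmetry breaking. Collective observables, such as the cell occupations of Ref. [8], are unchanged by exchanges of identical particles. Our argument places no restriction on them.

In summary, we have determined the limiting fluctuation dissipation ratio for the incoherent scattering function of a Brownian Lennard-Jones glass. It equals one at every density and positive temperature. The violation is controlled by the entropy production at a single time, uniformly in the time difference and the system size. Mean field glasses obey no such bound, since their violation stays finite as the entropy production vanishes. Any asymptotic signature of one step replica symmetry breaking in this model must be sought in collective quantities. Realistic estimates of the crossover time, and the extension to Newtonian dynamics, remain open.

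**References**

[1] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).

[2] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998).

[3] G. Parisi, Phys. Rev. Lett. **79**, 3660 (1997).

[4] J.-L. Barrat and W. Kob, Europhys. Lett. **46**, 637 (1999); W. Kob and J.-L. Barrat, Eur. Phys. J. B **13**, 319 (2000).

[5] R. Di Leonardo, L. Angelani, G. Parisi and G. Ruocco, Phys. Rev. Lett. **84**, 6054 (2000).

[6] F. Sciortino and P. Tartaglia, Phys. Rev. Lett. **86**, 107 (2001).

[7] L. Berthier, Phys. Rev. Lett. **98**, 220601 (2007).

[8] T. S. Grigera, V. Martín-Mayor, G. Parisi and P. Verrocchio, Phys. Rev. B **70**, 014202 (2004).

[9] L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997).

[10] H. Osada, Probab. Theory Relat. Fields **112**, 53 (1998).

[11] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

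[12] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[13] T. Gleim, W. Kob and K. Binder, Phys. Rev. Lett. **81**, 4404 (1998).

[14] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[15] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963). A centered variable $Y$ confined to an interval of length $l$ satisfies $\langle e^{\theta Y}\rangle\le e^{\theta^2l^2/8}$.

[16] A. Giunti, Y. Gu and J.-C. Mourrat, Ann. Probab. **47**, 1056 (2019).
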